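\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,etoolbox,indentfirst}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\AtEndEnvironment{example}{\null\hfill$\diamond$}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\AtEndEnvironment{rem}{\null\hfill$\diamond$}

\newcommand\SO{\operatorname{SO}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\Up{\operatorname{Up}}
\newcommand\Quat{\operatorname{Quat}}
\newcommand\Bru{\operatorname{Bru}}
\newcommand\inv{\operatorname{inv}}
\newcommand\arccot{\operatorname{arccot}}
\newcommand\tB{\widetilde{\operatorname{B}}{}^{+}_{n+1}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bi{\mathbf{i}}
\newcommand\upto[1]{\llbracket #1 \rrbracket}

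\begin{document}

\title{Flag minors and the parameterization of\\
the Bruhat cells of the spin group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goulart and Saldanha parameterized the Bruhat cells of $\Spin_{n+1}$ by
products of plane rotations, one for each letter of a reduced word.
We give a short, self-contained proof of their theorem.
Along a circle of rotations, a single minor distinguishes the two cells
involved, and this minor is a linear combination of $\cos\theta$ and
$\sin\theta$. Solving for its zero proves the theorem and gives a closed
formula for the inverse map.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Let $n\ge2$ and let $\Pi:\Spin_{n+1}\to\SO_{n+1}$ be the double cover.
Our notation follows Goulart and Saldanha \cite{GS}.
Permutations $\sigma\in S_{n+1}$ act on $\upto{n+1}=\{1,\ldots,n+1\}$ from the
right, $i\mapsto i^\sigma$, and the permutation matrix $P_\sigma$ is given by
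$P_\sigma e_{i^\sigma}=e_i$. The number $\inv(\sigma)$ of inversions of $\sigma$
is the length of its shortest expressions in the transpositions $a_j=(j,j+1)$,
$j\in\upto{n}$; these expressions are its \emph{reduced words}.

Let $\alpha_j:\RR\to\Spin_{n+1}$ be the one-parameter subgroup covering the
rotations
\[
e_j\mapsto \cos\theta\,e_j+\sin\theta\,e_{j+1},\qquad
e_{j+1}\mapsto-\sin\theta\,e_j+\cos\theta\,e_{j+1},
\]
which fix the other basis vectors, and put $\acute a_j=\alpha_j(\pi/2)$.
The elements $w\in\Spin_{n+1}$ for which $\Pi(w)$ is a signed permutation matrix
form a finite group $\tB$. Erasing the signs in $\Pi(w)$ leaves a matrix
$P_{\sigma_w}$. The homomorphism $w\mapsto\sigma_w$ takes $\acute a_j$ to $a_j$;
its kernel is called $\Quat_{n+1}$.

Write $\Up_{n+1}$ for the group of invertible real upper triangular matrices.
The \emph{unsigned Bruhat cells} are the sets
\[
\Bru_\sigma=\Pi^{-1}[\,\Up_{n+1}P_\sigma\Up_{n+1}\,]\subset\Spin_{n+1},
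\qquad \sigma\in S_{n+1}.
\]
They cover $\Spin_{n+1}$, by Gaussian elimination: in each column of $\Pi(z)$,
from left to right, scale the lowest nonzero entry to $1$ and use it to clear
the entries above it and to its right. For $w\in\tB$, the
\emph{signed Bruhat cell} $\Bru_w$ is the connected component of
$\Bru_{\sigma_w}$ which contains $w$ \cite{GS,SS}.

Our subject is the main theorem of \cite{GS}, Theorem 1 there. We state it
together with a formula for the inverse map.

\begin{theo}
\label{theo:main}
Let $w\in\tB$ and $j\in\upto{n}$ be such that $\tau=\sigma_wa_j$ has more
inversions than $\sigma_w$, and let $\varepsilon\in\{\pm1\}$. Then
\[
\Phi:\Bru_w\times(0,\pi)\to\Bru_{w\acute a_j^{\varepsilon}},\qquad
\Phi(z,\theta)=z\alpha_j(\varepsilon\theta),
\]
is a diffeomorphism. If $f(y)$ denotes the minor of $\Pi(y)$ in the rows
$\{i\mid i^\tau\le j\}$ and the columns $1,\ldots,j$, then
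\begin{equation}
\label{equation:inverse}
\Phi^{-1}(y)=\bigl(y\alpha_j(-\varepsilon\Theta(y)),\,\Theta(y)\bigr),\qquad
\Theta(y)=\arccot\frac{\varepsilon f(y\acute a_j)}{f(y)}\in(0,\pi).
\end{equation}
\end{theo}

The statement in \cite{GS} is obtained by taking
$w=q\acute a_{i_1}^{\varepsilon_1}\cdots\acute a_{i_k}^{\varepsilon_k}$, where
$q\in\Quat_{n+1}$, $\varepsilon_1,\ldots,\varepsilon_k\in\{\pm1\}$ and the word
$a_{i_1}\cdots a_{i_k}a_j$ is reduced. Two corollaries accompany it there.

\begin{coro}
\label{coro:closure}
For $w$, $j$ and $\varepsilon$ as above,
$\overline{\Bru_w}\subset\overline{\Bru_{w\acute a_j^{\varepsilon}}}$.
\end{coro}

\begin{coro}
\label{coro:cube}
Let $w=q\acute a_{i_1}^{\varepsilon_1}\cdots\acute a_{i_k}^{\varepsilon_k}$,
with $q\in\Quat_{n+1}$, $\varepsilon_1,\ldots,\varepsilon_k\in\{\pm1\}$ and
$a_{i_1}\cdots a_{i_k}$ reduced. Then
$(\theta_1,\ldots,\theta_k)\mapsto
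q\alpha_{i_1}(\varepsilon_1\theta_1)\cdots\alpha_{i_k}(\varepsilon_k\theta_k)$
maps $(0,\pi)^k$ diffeomorphically onto $\Bru_w$.
\end{coro}

Factorizations of this kind are classical for complex groups; see Steinberg
\cite[\S8]{Steinberg} and Lu \cite{Lu}. For real flag manifolds, the counterpart
of Corollary \ref{coro:cube} is due to Rabelo and San Martin \cite{RSM}.
Patr\~ao and Sandoval \cite[Section 4]{PS} lifted it to the maximal compact
subgroups of split real semisimple groups. These results concern more general
groups than the one treated here.

We borrow three ideas. The first is the classical fact that a Schubert cell can
be recognized from its leading Pl\"ucker coordinates
(Lemma \ref{lemma:leading}); see Fomin and Zelevinsky
\cite[Sections 3 and 4]{FZ}. The second is the standard picture of
$\Bru_\sigma\cup\Bru_{\sigma a_j}$ as a union of circles, as in
\cite[Section 1.2]{RSM}. The third is to recover the parameters of a
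factorization from minors, as in the Chamber Ansatz \cite{BFZ,MR} and in
\cite{LY}. Our contribution is to observe that the first fact, together with
the linearity of a minor in its last column, suffices to prove
Theorem \ref{theo:main}. No result from these papers is assumed.

Section \ref{sect:symmetric} contains a remark on permutations and
Section \ref{sect:minors} contains two properties of minors.
Theorem \ref{theo:main} and its corollaries are proved in
Section \ref{sect:bruhat}. Section \ref{sect:final} compares the argument with
the earlier ones.

\section{The symmetric group}
\label{sect:symmetric}

The \emph{weight} of a set $\bi\subseteq\upto{n+1}$ is the sum of its elements.
For $\sigma\in S_{n+1}$ and $k\in\upto{n+1}$, put
$\bi_k(\sigma)=\{i\mid i^\sigma\le k\}$.

\begin{lemma}
\label{lemma:sets}
Let $\tau=\sigma a_j$, with $\inv(\tau)>\inv(\sigma)$.
\begin{enumerate}
\item We have $\bi_k(\rho)=\bi_k(\sigma)$ for all $k\ne j$ if and only if
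$\rho\in\{\sigma,\tau\}$.
\item The set $\bi_j(\tau)$ has greater weight than $\bi_j(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Knowing $\bi_k(\rho)$ for all $k\ne j$ amounts to knowing the position of every
value other than $j$ and $j+1$ in the list $1^\rho,\ldots,(n+1)^\rho$. This
gives the first item. Let $p^\sigma=j$ and $r^\sigma=j+1$. Exchanging these two
values creates an inversion, so $p<r$; and $\bi_j(\tau)$ is $\bi_j(\sigma)$ with
$p$ replaced by $r$.
\end{proof}

\section{Flag minors}
\label{sect:minors}

For $\bi=\{i_1<\cdots<i_k\}$, put $e_\bi=e_{i_1}\wedge\cdots\wedge e_{i_k}$.
For $z\in\Spin_{n+1}$, let
\[
\omega_k(z)=\Pi(z)e_1\wedge\cdots\wedge\Pi(z)e_k\in\Lambda^k(\RR^{n+1}).
\]
The coefficient of $e_\bi$ in $\omega_k(z)$ is the \emph{flag minor} of $\Pi(z)$
in the rows $\bi$ and the columns $1,\ldots,k$.

\begin{lemma}
\label{lemma:leading}
If $z\in\Bru_\sigma$, then $\omega_k(z)$ is a nonzero multiple of
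$e_{\bi_k(\sigma)}$ plus a linear combination of vectors $e_\bi$ with $\bi$ of
smaller weight. In particular, $\omega_k(z)$ determines $\bi_k(\sigma)$.
\end{lemma}

\begin{proof}
Write $\Pi(z)=U_1P_\sigma U_2$ with $U_1,U_2\in\Up_{n+1}$. The matrix $U_2$
multiplies $e_1\wedge\cdots\wedge e_k$ by a nonzero scalar, and $P_\sigma$ takes
this vector to $\pm e_{\bi_k(\sigma)}$. Thus $\omega_k(z)$ is a nonzero multiple
of $\bigwedge_{i\in\bi_k(\sigma)}U_1e_i$. Now expand, using that $U_1e_i$ is a
nonzero multiple of $e_i$ plus a linear combination of $e_1,\ldots,e_{i-1}$.
\end{proof}

Right multiplication by $\alpha_j(\theta)$ rotates columns $j$ and $j+1$. It
preserves their exterior product and all the other columns. Hence, for all
$z\in\Spin_{n+1}$ and $\theta\in\RR$,
\begin{equation}
\label{equation:rotation}
\omega_k(z\alpha_j(\theta))=
\begin{cases}
\omega_k(z), & k\ne j,\\
\cos\theta\;\omega_j(z)+\sin\theta\;\omega_j(z\acute a_j), & k=j.
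\end{cases}
\end{equation}

\section{Bruhat cells}
\label{sect:bruhat}

We first deduce the corollaries from the theorem. For
Corollary \ref{coro:closure}, let $\theta\to0$ in $\Phi(z,\theta)$.
Corollary \ref{coro:cube} follows by induction on $k$. For $k=0$, an orthogonal
upper triangular matrix is diagonal, so the unsigned cell of the identity is the
finite set $\Quat_{n+1}$, and $\Bru_q=\{q\}$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $\sigma=\sigma_w$. Right multiplication by $\alpha_j(\theta)$ preserves
$\omega_k$ for $k\ne j$. By Lemmas \ref{lemma:leading} and \ref{lemma:sets}, it
therefore preserves $\Bru_\sigma\cup\Bru_\tau$.

The function $f$ is the coefficient of $e_{\bi_j(\tau)}$ in $\omega_j$; let $g$
be the coefficient of $e_{\bi_j(\sigma)}$. By the same two lemmas,
\[
f(z)=0,\ \ g(z)\ne0\quad\text{for } z\in\Bru_\sigma;\qquad\qquad
f(y)\ne0\quad\text{for } y\in\Bru_\tau .
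\]

Take $z\in\Bru_\sigma$. By Equation \ref{equation:rotation},
$g(z\alpha_j(\theta))$ is a linear combination of $\cos\theta$ and $\sin\theta$,
so it vanishes for some $\theta$. For this $\theta$ the point
$z\alpha_j(\theta)$ must lie in $\Bru_\tau$. Hence
$f(z\alpha_j(\theta))=\sin\theta\,f(z\acute a_j)$ is not identically zero, and
so it is nonzero for all $\theta\notin\pi\ZZ$. The formula
$(z,\theta)\mapsto z\alpha_j(\varepsilon\theta)$ thus defines a smooth map
\[
\widetilde\Phi:\Bru_\sigma\times(0,\pi)\to\Bru_\tau .
\]

Take $y\in\Bru_\tau$. The point $y\alpha_j(-\varepsilon\theta)$ lies in
$\Bru_\sigma$ if and only if $f$ vanishes at it, that is,
\begin{equation}
\label{equation:zero}
\cos\theta\,f(y)-\varepsilon\sin\theta\,f(y\acute a_j)=0.
\end{equation}
Since $f(y)\ne0$, this equation has exactly one solution in $(0,\pi)$, namely
$\Theta(y)$. So $\widetilde\Phi$ is bijective, and its inverse is given by the
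formula in Equation \ref{equation:inverse}. That formula is smooth on the open
set $\{f\ne0\}\subset\Spin_{n+1}$, so $\widetilde\Phi$ is a diffeomorphism.

Finally, $\widetilde\Phi$ takes the connected component $\Bru_w\times(0,\pi)$ of
its domain onto the connected component of $\Bru_\tau$ containing
$\widetilde\Phi(w,\pi/2)=w\acute a_j^{\varepsilon}$. By definition, this is
$\Bru_{w\acute a_j^{\varepsilon}}$.
\end{proof}

\begin{rem}
Both $\Phi$ and $\Phi^{-1}$ are restrictions of real analytic maps defined on
open subsets of the ambient manifolds. We therefore need not know beforehand
that the cells are submanifolds. Indeed, by induction, the map in
Corollary \ref{coro:cube} has a real analytic left inverse defined on an open
subset of $\Spin_{n+1}$. It is thus an embedding, and $\Bru_w$ is an embedded
submanifold of dimension $\inv(\sigma_w)$.
\end{rem}

\begin{example}
Take $n=2$, $w=\acute a_1\acute a_2$, $j=1$ and $\varepsilon=1$, so that
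$\bi_1(\tau)=\{3\}$. Equation \ref{equation:inverse} reads
$\cot\Theta(y)=\Pi(y)_{32}/\Pi(y)_{31}$.
For $y=\alpha_1(\theta_1)\alpha_2(\theta_2)\alpha_1(\theta_3)$, with
$\theta_i\in(0,\pi)$, the last row of $\Pi(y)$ is
$(\sin\theta_2\sin\theta_3,\ \sin\theta_2\cos\theta_3,\ \cos\theta_2)$.
Hence $\Theta(y)=\theta_3$, and we recover the usual formula for the third
Euler angle.
\end{example}

\section{Final Remarks}
\label{sect:final}

The proof in \cite[Section 6]{GS} starts from the signed Bruhat decomposition
and the manifold structure of the cells. It uses three matrix identities to
move rotations and elementary matrices through a factorization $U_1PU_2$, and it
treats the range, injectivity and surjectivity of $\Phi$ in turn. The angle is
read from the factor $U_2$, which is not unique, so a further step is needed to
see that it is a well defined smooth function of the point. The proof in
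\cite{PS} relies on the flag manifold result of \cite{RSM}, obtained from
parabolic fibrations and the Bruhat order, and adds a lifting argument.

In the proof above, triangular factors appear only in
Lemma \ref{lemma:leading} and are never rearranged. Injectivity, surjectivity
and smoothness of the inverse all come from the scalar
Equation \ref{equation:zero}. The signs and the passage to $\Spin_{n+1}$ require
only the restriction to a connected component.

\end{document}
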